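\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\title{{\bf Positive vectors for unitary vertex operator algebras:
Tener's conjecture and its sharp form}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{rema}{Remark}[section]
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\newtheorem{conj}[rema]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\pf}{\noindent{\it Proof}\hspace{2ex}}
\newcommand{\epfv}{\hspace{1em}$\square$\vspace{1em}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}

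\begin{document}
\maketitle

\begin{abstract}
Tener conjectured that a vector in the Hilbert space completion of a
simple unitary vertex operator algebra whose vertex operator at a
point $z$ is positive on the algebra has a positive vertex operator on
every unitary module. We disprove this conjecture and find its correct
form. It fails at every $z$ with $0<|z|\le 1$, already for
$\widehat{\mathfrak{sl}}_2$ at level one. For vectors in the range of
$r^{L_0}$ with $r<|z|$, it holds for every simple unitary algebra and
every module satisfying a convergence condition, which is also
necessary. The bound on $r$ is sharp.
\end{abstract}

\tableofcontents
\vspace{2em}

In this paper we settle a conjecture of Tener
\cite[Conjecture 3.21]{T} on unitary vertex operator algebras. A
positive element of a $C^*$-algebra is positive in every
representation. The conjecture proposes an analogue for vertex
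operators: positivity on the algebra itself should imply positivity on
every unitary module.

The conjecture arose from the problem of showing that the invariant
Hermitian forms on tensor products of unitary modules are positive.
Following Wassermann's work on loop groups \cite{W}, that problem was
solved for large families by Gui \cite{Gu} and by Tener \cite{T}, using
smeared fields and conformal nets. It has now been solved for all
strongly rational unitary algebras \cite{O}; see also \cite{DRXZ} for
the unitarity of the modules. Those results concern particular vectors
built from intertwining operators. The conjecture concerns all
positive vectors and assumes no rationality. As far as we know, it had
not been decided even for rational algebras.

The answer depends on the radius of the disc occupied by the vector.
If the closed disc avoids the origin, positivity passes to modules. If
the disc touches the origin, it need not. For the first statement we
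move the disc along paths of M\"obius transformations and then compare
the positive vectors with the natural cone of Araki and Connes
\cite{A}, \cite{C}. We use the recent theorem \cite{SL} that simple
unitary vertex operator algebras are strongly local. We also use two
classical devices, for which we include proofs: the propagation of
positivity for analytic kernels, as in Glaser \cite{Gl}, and
Bernstein's theorem on separately analytic functions \cite{B}. The
counterexample is elementary and is independent of \cite{SL}.

\section{The transfer of positivity to unitary modules}

Throughout, $V$ is a simple unitary vertex operator algebra \cite{DL},
\cite{CKLW}, with vacuum $\Omega$ and antilinear involution $\theta$.
Inner products are linear in the first variable. We write $\HH$ for
the completion of $V$, $P_n$ for the projection onto $V_n$, and
$\HH^\infty$ for the Fr\'echet space of smooth vectors for $L_0$. The
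antiunitary extension of $\theta$ to $\HH$ is denoted by $\Theta$.

A unitary module $N$ is assumed to have finite-dimensional weight
spaces. It is spanned by the vectors $L_{-1}^jb$ with $b$
quasiprimary, that is, homogeneous and annihilated by $L_1$.

\begin{defi}[\cite{T}]
{\rm Let $z\in\C^\times$. A vector $\xi\in\HH$ is {\it $z$-positive on
$N$} if the series
\begin{equation}\label{series}
(Y_N(\xi,z)b,b')=\sum_{n\ge0}(Y_N(P_n\xi,z)b,b')
\end{equation}
converges absolutely for all $b,b'\in N$, and $(Y_N(\xi,z)b,b)\ge0$
for all $b\in N$.}
\end{defi}

\begin{conj}[\cite{T}]\label{conj}
If $\xi\in\HH$ is $z$-positive on $V$, then it is $z$-positive on
every unitary $V$-module.
\end{conj}

Part of this assertion is the convergence of (\ref{series}) on the
module. We shall see that this part is governed by the following
condition.

\begin{defi}
{\rm A unitary module $N$ is {\it tempered} if, for all $b,b'\in N$ and
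$0<r<1$, the functional $a\mapsto(Y_N(r^{L_0}a,1)b,b')$ on $V$ is
bounded.}
\end{defi}

By $L_0$-conjugation, $a\mapsto(Y_N(r^{L_0}a,z)b,b')$ is then bounded
whenever $0<r<|z|$. For a given $z$, boundedness depends only on the
ratio $r/|z|$. We shall see that $V$ and all $C_1$-cofinite unitary
modules are tempered.

Our main result is Theorem \ref{main}. It says that a unitary module
satisfies Conjecture \ref{conj} for all $z$ and all
$\xi\in r^{L_0}\HH$ with $r<|z|$ if and only if it is tempered, and
that the conjecture fails at $r=|z|$.

\subsection{Insertions and discs}

Let $\D$ be the open unit disc and let $\iota(\zeta)=1/\zeta$. A nonzero
number also denotes the corresponding dilation. We write $PSU(1,1)$
for the group of M\"obius transformations preserving $\D$.

An {\it insertion} is a symbol $[a,\zeta]$, linear in $a\in V$, with
$\zeta\in\C$. If $g$ is a M\"obius transformation and
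$g(\zeta+x)=g(\zeta)+\lambda x/(1-\kappa x)$, we set
\[
g[a,\zeta]=[\lambda^{L_0}e^{\kappa L_1}a,\,g(\zeta)].
\]
For $a$ quasiprimary of weight $d$, this is $g'(\zeta)^d[a,g(\zeta)]$.
The same rule defines insertions at $\infty$ as the images of those at
$0$. A {\it configuration} is a linear combination of commutative
products of insertions at distinct points. We define antilinear
operations on configurations by
\[
\overline{[a,\zeta]}=[\theta a,\bar\zeta],\qquad F^*=\iota\overline F.
\]
Then $\overline{gF}=\bar g\,\overline F$, where $\bar g$ has the
conjugate coefficients.

Let $\langle F\rangle$ be the vacuum correlation function of $F$. If
$F$ is supported in $\C^\times$, let $\langle F\rangle^N_{b,b'}$ be its
matrix coefficient between $b,b'\in N$, defined by the usual rational
functions. By M\"obius invariance \cite{FHL} and unitarity,
\begin{gather}
\langle gF\rangle=\langle F\rangle,\qquad
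\langle F\rangle^V_{u,u'}=\langle F\,[u,0]\,[u',0]^*\rangle,
\label{inv}\\
\langle [a,w]\,[a,w]^*\rangle^N_{b,b}=\|Y_N(a,w)b\|^2
\qquad(0<|w|<1).\label{square}
\end{gather}

A configuration $F$ supported in $\D$ determines a vector
$\ket F\in\HH$, with $\ket{[a,0]}=a$ and
\begin{equation}\label{ket}
(\ket F,\ket{F'})=\langle F\,F'^*\rangle.
\end{equation}
To see this, define $P_n\ket F$ by
$(P_n\ket F,u)=\langle F[u,0]^*\rangle$ for $u\in V_n$. By
associativity, $\sum_nt^n(P_n\ket F,P_n\ket{F'})$ is the Taylor series
of $t\mapsto\langle(tF)F'^*\rangle$, and this function is holomorphic
on a neighborhood of $|t|\le1$.

The vector $\ket{[a,\zeta]}=Y(a,\zeta)\Omega$ is a holomorphic function
of $\zeta\in\D$ with values in $\HH^\infty$. These vectors span a dense
subspace of $\HH$, even if $a$ is required to be quasiprimary and
$\zeta$ is restricted to a nonempty open set.

For $\gamma\in PSU(1,1)$, the formula $U(\gamma)\ket F=\ket{\gamma F}$
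gives the usual unitary representation on $\HH$. Suppose that $h$ is a
M\"obius transformation with $h\overline\D\subset\D$. Then
$h=\gamma_1r\gamma_2$ with $\gamma_i\in PSU(1,1)$ and $0<r<1$. Hence
$U(h)\ket F=\ket{hF}$ defines a contraction. The function
$h\mapsto U(h)$ is holomorphic, being bounded and holomorphic on a dense
set of vectors. By (\ref{inv}) and (\ref{ket}),
\begin{equation}\label{adj}
U(h)^*=U(h^\dagger),\qquad (h^\dagger F)^*=h^{-1}F^*,
\qquad\mbox{where }h^\dagger=\iota\bar h^{-1}\iota.
\end{equation}

We call a M\"obius transformation $g$ {\it admissible} if
$g\overline\D\subset\C^\times$.

\begin{propo}\label{forms}
Let $N$ be tempered. For each admissible $g$ and $b,b'\in N$, there is
a unique bounded functional $\eta\mapsto\eta^g_N(b,b')$ on $\HH$ such
that
\[
\ket F^g_N(b,b')=\langle gF\rangle^N_{b,b'}.
\]
It is locally bounded and holomorphic in $g$, and
$(U(h)\eta)^g_N=\eta^{gh}_N$. If $g(\zeta)=z+r\zeta$ and
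$\xi=r^{L_0}\eta$, then (\ref{series}) converges absolutely to
$\eta^g_N(b,b')$.
\end{propo}
\pf
First let $g(\zeta)=z+r\zeta$, so that $r<|z|$. Take the bounded
extension of $a\mapsto(Y_N(r^{L_0}a,z)b,b')$. Absolute convergence
follows from the Cauchy--Schwarz inequality. The value on $\ket F$ is
the sum at $t=1$ of the Taylor series of
$t\mapsto\langle g(tF)\rangle^N_{b,b'}$. This function is holomorphic
near $|t|\le1$, so the value is as stated.

A general admissible map is a map of this form composed with an
element of $PSU(1,1)$. This gives existence. Uniqueness and the
composition rule follow by density. Near a given $g_0$, write
$g=(g_0\rho)h$ with $\rho>1$ close to $1$ and $h\overline\D\subset\D$.
This proves local boundedness and holomorphy.
\epfv

\begin{propo}\label{tempered}
The module $V$ and every $C_1$-cofinite unitary module are tempered.
\end{propo}
\pf
For admissible $g$, formulas (\ref{inv}) and (\ref{ket}) give
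$\langle gF\rangle^V_{u,u'}=(\ket F,\ket{F'})$, where
$F'=(g^{-1}([u,0][u',0]^*))^*$ is supported in $\D$. Thus $V$ is
tempered.

Now let $N$ be $C_1$-cofinite. Let
$\Y(b,\zeta)a=e^{\zeta L_{-1}}Y_N(a,-\zeta)b$ be the creation
intertwining operator, and put $b''=e^{L_1}b'\in N$. Then
$(Y_N(a,1)b,b')=(\Y(b,-1)a,b'')$. The squared norm of the functional in
question is therefore
\[
\sum_nr^{2n}\|P_n\Y(b,-1)^*b''\|^2.
\]
The adjoint of $\Y$ is an intertwining operator of type
$\binom{V}{N'\,N}$; see \cite{Gu}. So this series is a matrix
coefficient of a product of two intertwining operators, at the points
$-1$ and $-r^2$. Its four external modules are $N$ or its conjugate
$N'$, and they are $C_1$-cofinite. By Huang's theorem \cite{H}, such a
product converges absolutely at points with $|z_1|>|z_2|>0$.
\epfv

\subsection{Transport of positivity along paths}

Let $\K$ be a closed convex cone in a Banach space. Consider finitely
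many functions $B_{\alpha\beta}(s,s')$ with values in that space,
holomorphic in $s$ and antiholomorphic in $s'$. Write
$B^{jk}_{\alpha\beta}(p)$ for the coefficient of
$(s-p)^j\overline{(s'-p)}{}^{\,k}$ in the expansion at $(p,p)$. We say
that $B$ is {\it $\K$-positive at $p$} if
\[
\sum c_{\alpha,j}\,\overline{c_{\beta,k}}\,B^{jk}_{\alpha\beta}(p)\in\K
\]
for every finitely supported family $c$. When $\K=[0,\infty)$, we omit
$\K$. The property is preserved by a biholomorphic change of variable,
and by multiplication by $f_\alpha(s)\overline{f_\beta(s')}$ with
$f_\alpha$ holomorphic.

\begin{lemma}\label{propagate}
Let $\Lambda\subset\C$ be connected, and suppose that $B$ is defined
near $(p,p)$ for every $p\in\Lambda$. If $B$ is $\K$-positive at one
point of $\Lambda$, then it is $\K$-positive at every point.
\end{lemma}
\pf
The set of such points is closed. Suppose that $p$ is one of them, and
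that $(q,q)$ lies in a polydisc of convergence about $(p,p)$. Put
$c'_{\alpha,l}=\sum_jc_{\alpha,j}\binom lj(q-p)^{l-j}$. The sum formed
with $c$ at $q$ is the limit of the sums formed with the truncations of
$c'$ at $p$. So the set is also open.
\epfv

\begin{propo}\label{transport}
Let $N$ be tempered and let $\eta\in\HH$. Let $\gamma_t$ be a path in
$PSU(1,1)$ such that $\gamma_tg$ is admissible for all $t$. Then the
form $\eta_N^{\gamma_tg}$ is positive semidefinite for all $t$ or for
no $t$.
\end{propo}
\pf
We may assume that $\gamma_0=1$. Put
\[
\mathcal O=\{w\in\D\mid w,\,1/\bar w\notin g\overline\D\},\qquad
m_{w,w'}(\zeta)=\frac{\zeta-w}{1-\bar w'\zeta}.
\]
For $w,w'\in\mathcal O$ the map $m_{w,w'}g$ is admissible. For
quasiprimary $b,b'\in N$ of weights $h,h'$, define
\[
K^g_{b,b'}(w,w')=(1-w\bar w')^{-h-h'}\,\eta_N^{m_{w,w'}g}(b,b').
\]
This is holomorphic in $w$ and antiholomorphic in $w'$. We claim that
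\begin{equation}\label{taylor}
K^g_{b,b'}(w,w')=\sum_{j,k\ge0}\frac{w^j\,\bar w'^{\,k}}{j!\,k!}\,
\eta^g_N(L_{-1}^jb,L_{-1}^kb')
\end{equation}
near $(0,0)$. We also claim that, if $\gamma\in PSU(1,1)$ and $\gamma g$
is admissible, then
\begin{equation}\label{cov}
K^{\gamma g}_{b,b'}(\gamma w,\gamma w')
=\gamma'(w)^{-h}\;\overline{\gamma'(w')^{-h'}}\;K^g_{b,b'}(w,w'),
\end{equation}
for a fixed branch of $\log\gamma'$ on $\D$.

By density and the Cauchy estimates, it suffices to check these claims
for $\eta=\ket{g^{-1}[a,\zeta]}$, with $a$ quasiprimary of weight $d$.
In that case
\[
K^g_{b,b'}(w,w')=(Y_N(a,1)b,b')\,(1-w\bar w')^{d-h-h'}
(\zeta-w)^{h'-h-d}(1-\bar w'\zeta)^{h-h'-d},
\]
which is zero unless $h-h'\in\Z$. This is the standard expression for
$(Y_N(a,\zeta)e^{wL_{-1}}b,e^{w'L_{-1}}b')$, so (\ref{taylor}) holds.
Applying $\gamma$ multiplies each of $1-w\bar w'$, $\zeta-w$ and
$1-\bar w'\zeta$ by the square roots of $\gamma'$ at its two points,
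conjugated at $w'$. It also multiplies the insertion by
$\gamma'(\zeta)^d$. This gives (\ref{cov}).

By (\ref{taylor}) and (\ref{cov}), the form $\eta^{\gamma_tg}_N$ is
positive semidefinite if and only if $K^g$ is positive at
$\gamma_t^{-1}(0)$ for every finite set of quasiprimary vectors. The
points $\gamma_t^{-1}(0)$ form a path in $\mathcal O$, so Lemma
\ref{propagate} applies.
\epfv

Let $\Gamma$ be the set of admissible maps that take the upper
half-plane onto $\D$. An element $\gamma\in\Gamma$ is determined, up to
a rotation, by the point $\gamma^{-1}(0)$. This can be any point of the
upper half-plane outside $\overline\D$. Hence $\Gamma$ is connected. By
Proposition \ref{transport}, for tempered $N$ the closed convex cone
\[
\K_N=\{\eta\in\HH\mid\eta^\gamma_N\mbox{ is positive semidefinite}\}
\]
is independent of $\gamma\in\Gamma$. If $\gamma\in\Gamma$ and
$0<s\le1$, then $\gamma s\in\Gamma$. Therefore
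\begin{equation}\label{scale}
\eta\in\K_N\quad\Longleftrightarrow\quad s^{L_0}\eta\in\K_N.
\end{equation}

Let $\Sq\subset\HH$ be the closed convex cone generated by the vectors
$\ket{F\overline F}$, where $F=[a,w]$ with $a\in V$, $w\in\D$ and
${\rm Im}\,w>0$.

\begin{propo}\label{squares}
For every tempered $N$ we have $\Sq\subset\K_N$. Moreover,
$(\eta,\sigma)\ge0$ for all $\eta\in\K_V$ and $\sigma\in\Sq$.
\end{propo}
\pf
For $\gamma\in\Gamma$ we have $\iota\bar\gamma=\gamma$, so
$\gamma\overline F=(\gamma F)^*$ for every configuration $F$. If
$F=[a,w]$ is as above, then $0<|\gamma(w)|<1$. The first assertion now
follows from (\ref{square}).

The insertion $F^*$ is located in the upper half-plane, outside
$\overline\D$. Choose $\gamma\in\Gamma$ taking this point to $0$, and
write $\gamma F^*=[u,0]$. Then $\gamma\overline F^*=[u,0]^*$. By
(\ref{inv}) and (\ref{ket}),
\[
(\eta,\ket{F\overline F})=\eta^\gamma_V(u,u),
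\]
first for $\eta=\ket{F'}$ and then for all $\eta$ by continuity. This
proves the second assertion.
\epfv

\subsection{Comparison with the natural cone}

We now recall the results on conformal nets that we need. By
\cite[Theorem 1.1]{SL}, every simple unitary vertex operator algebra is
energy-bounded and strongly local, in the sense of \cite{CKLW}. (For
strongly rational algebras, see also \cite{O}.)

The energy bounds imply that, for $a\in V$ and $|\zeta|=1$,
$Y(a,\zeta)$ is a continuous sesquilinear form on $\HH^\infty$ that
depends continuously on $\zeta$. They also imply that the smeared fields
\[
\phi(a,f)=\int f(\zeta)\,Y(a,\zeta)\,|d\zeta|,\qquad f\in C^\infty(S^1),
\]
and their adjoints act continuously on $\HH^\infty$. By strong
locality, the smeared fields generate a conformal net \cite{CKLW}.

Let $M$ be the algebra of the upper half-circle $S^1_+$. If $f$ is
supported in $S^1_+$, then the closure of $\phi(a,f)$ is affiliated
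with $M$. Put
\[
\delta_\beta(\zeta)=
\frac{\zeta\cos\pi\beta-i\sin\pi\beta}{\cos\pi\beta-i\zeta\sin\pi\beta}
\qquad(\beta\in\C).
\]
These maps form a one-parameter group, and
$\delta_\beta(i\tan\pi\alpha)=i\tan\pi(\alpha-\beta)$. We have
$\delta_{1/2}=\iota$ and $\overline{\delta_\beta}=\delta_{-\bar\beta}$.
The map $\delta_{1/4}$ takes $S^1_+$ onto $(-1,1)$, and it takes $\D$
onto the lower half-plane.

By the Bisognano--Wichmann property (\cite{BGL}, \cite{GF},
\cite[Appendix B]{CKLW}), the modular operator of $(M,\Omega)$ is given
by
\[
\Delta^{it}=U(\delta_{it}),
\]
and the modular conjugation is $\Theta$. Write $j(y)=\Theta y\Theta$,
so that $j(M)=M'$. The {\it natural cone}
\[
\PP=\overline{\{x\,j(x)\Omega\mid x\in M\}}
\]
is a convex cone that spans $\HH$. It is self-dual: $\eta\in\PP$ if and
only if $(\eta,\sigma)\ge0$ for all $\sigma\in\PP$ \cite{A}, \cite{C}.

Let $F$ be an insertion in the open upper half of $\D$. Then
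$\delta_\beta F$ remains in $\D$ for $0\le{\rm Re}\,\beta\le1/4$. By
analytic continuation from the imaginary axis,
\begin{equation}\label{Dket}
\Delta^{1/4}\ket F=\ket{\delta_{1/4}F}.
\end{equation}
If $f$ is supported in $S^1_+$, then $\phi(a,f)\Omega$ lies in the
domain of $\Delta^{1/2}$. Pairing with the vectors $\ket F$ and using
(\ref{inv}) and (\ref{Dket}), we obtain
\begin{equation}\label{Dphi}
\Delta^{1/4}\phi(a,f)\Omega
=\int f(\zeta)\,\ket{\delta_{1/4}[a,\zeta]}\,|d\zeta|.
\end{equation}

Fix $\ve=1/3$. For $|{\rm Re}\,\beta|\le1/8$, the disc
$\delta_\beta\overline\D$ lies in $|\zeta|\le\tan(3\pi/8)<3$. So
$E(\beta)=U(\ve\delta_\beta)$ is a holomorphic family of contractions,
and $E(it)=\ve^{L_0}\Delta^{it}$. We put $E_\pm=E(\pm1/8)$.

\begin{propo}\label{exchange}
Let $y'\in M'$ and put $\psi=\Delta^{-1/4}y'\Omega$.
\begin{enumerate}
\item For $y\in M$, we have $E_-y'\Delta^{1/4}y\Omega=E_+y\psi$.
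\item Suppose that $\psi\in\HH^\infty$. Let $u,e\in V$, and write
$\delta_{-1/4}[u,0]=[\tilde u,i]$. Then
\[
(E_-y'u,e)=(Y(\tilde u,i)\psi,E_+^*e).
\]
\end{enumerate}
\end{propo}
\pf
The functions
\[
E(-\beta)y'\Delta^{2\beta}y\Omega\qquad\mbox{and}\qquad
E(\beta)y\Delta^{-2\beta}y'\Omega
\]
are continuous on $0\le{\rm Re}\,\beta\le1/8$ and holomorphic in the
interior. They agree for $\beta=it$, because $\Delta^{it}y\Delta^{-it}$
commutes with $\Delta^{-it}y'\Delta^{it}$. Hence they agree at
$\beta=1/8$. This proves Part 1.

For Part 2, let $\phi=\phi(a,f)$ with $f$ supported in $S^1_+$. By
(\ref{adj}), $E(\beta)^*e$ is the vector of a single insertion in $\D$.
It is antiholomorphic in $\beta$, with values in $\HH^\infty$. Since
the closure of $\phi$ commutes with $M'$, the same argument applies to
the functions
\[
(E(-\beta)y'\Delta^{2\beta}\phi\Omega,e)\qquad\mbox{and}\qquad
(\Delta^{-2\beta}y'\Omega,\phi^*E(\beta)^*e).
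\]
Set $\beta=1/8$ and use (\ref{Dphi}). Since $f$ is arbitrary,
\[
(E_-y'\ket{\delta_{1/4}[a,\zeta]},e)=(Y(a,\zeta)\psi,E_+^*e)
\qquad(\zeta\in S^1_+).
\]
Now take $[a,\zeta]=[\tilde u,i]$.
\epfv

Each side of the identity in Part 1 will give analyticity in one of
two variables. The following form of Bernstein's theorem combines them.

\begin{lemma}\label{bernstein}
Let $f$ be an $\HH$-valued function on $(0,1)^2$. Suppose that, whenever
one variable is fixed, $f$ extends in the other to a holomorphic
function on $\D$ of norm at most $C$. Then for each $\rho<1$, the
restriction of $f$ to $(0,\rho)^2$ extends holomorphically to a
neighborhood of $[0,\rho]^2$.
\end{lemma}
\pf
By the Cauchy estimates, $f$ is jointly continuous on $(0,\rho)^2$. Let
$c_{kl}$ be its coefficients in the double Chebyshev expansion for
$[0,\rho]^2$. Choose $\tau>1$ such that the Bernstein ellipse with foci
$0,\rho$ and parameter $\tau$ lies in $\D$. Applying the usual
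coefficient estimate in either variable, we get
\[
\|c_{kl}\|\le4C\min(\tau^{-k},\tau^{-l})\le4C\tau^{-(k+l)/2}.
\]
So the expansion converges on the product of two open ellipses of
parameter $\tau^{1/2}$. Its sum agrees with $f$ on $(0,\rho)^2$, by the
uniqueness of Fourier coefficients.
\epfv

\begin{propo}\label{cone}
We have $\ve^{L_0}\PP\subset\Sq$.
\end{propo}
\pf
Let $y\in M$, and put $v=\Delta^{1/4}y\Omega$ and $v_n=P_nv$. For
$0<s\le1$, the map $\kappa_s=\delta_{-1/4}\,s\,\delta_{1/4}$ belongs to
$PSU(1,1)$ and takes $S^1_+$ into itself. Hence
\[
y_s=U(\kappa_s)\,y\,U(\kappa_s)^*\in M.
\]
Since $\delta_{1/2}=\iota$, we have
$\kappa_s^{-1}\delta_{1/4}=\delta_{1/4}\,s$. For an insertion $F$ in
the upper half of $\D$, formula (\ref{Dket}) then gives
\[
(\Delta^{1/4}y_s\Omega,\ket F)=(y\Omega,\ket{\delta_{1/4}sF})
=(v,s^{L_0}\ket F).
\]
Thus
\begin{equation}\label{shrink}
\Delta^{1/4}y_s\Omega=s^{L_0}v,\qquad
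\Delta^{-1/4}j(y_s)\Omega=s^{L_0}\Theta v.
\end{equation}

By Part 1 of Proposition \ref{exchange}, for $s,t\in(0,1)$ we may define
\[
f(s,t)=E_-\,j(y_t)\,s^{L_0}v=E_+\,y_s\,t^{L_0}\Theta v.
\]
The first expression is holomorphic in $s\in\D$, and the second is
holomorphic in $t\in\D$. Both have norm at most $\|y\|\,\|v\|$. By
Lemma \ref{bernstein}, $f$ extends holomorphically near $[0,\rho]^2$
for each $\rho<1$.

We next compute the Taylor coefficients of $f$ at $(0,0)$. For small
$t>0$, the coefficient of $s^n$ is $E_-j(y_t)v_n$. The series
$t^{L_0}\Theta v=\sum_mt^m\theta v_m$ converges in $\HH^\infty$. So
(\ref{shrink}) and Part 2 of Proposition \ref{exchange} give, for
$e\in V$,
\[
(E_-j(y_t)v_n,e)=\sum_mt^m\,(Y(\tilde v_n,i)\,\theta v_m,E_+^*e).
\]
Put $F_n=\ve\delta_{-1/8}[v_n,0]$. Then
\[
\ve\delta_{1/8}[\tilde v_n,i]=F_n,\qquad
\ve\delta_{1/8}[\theta v_m,0]=\overline{F_m}.
\]
By (\ref{inv}) and (\ref{adj}), it follows that
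\[
(Y(\tilde v_n,i)\,\theta v_m,E_+^*e)
=\big\langle[\tilde v_n,i]\,[\theta v_m,0]\;
(\ve\delta_{1/8})^{-1}[e,0]^*\big\rangle
=(\ket{F_n\overline{F_m}},e).
\]
The coefficient of $s^nt^m$ in $f$ is therefore
$\ket{F_n\overline{F_m}}$.

All the $F_n$ are insertions at the same point $i\ve\tan(\pi/8)$. So for
a finite sum $F=\sum c_nF_n$, we have
\[
\sum c_n\overline{c_m}\,\ket{F_n\overline{F_m}}=\ket{F\overline F}\in\Sq.
\]
This says that the kernel $f(s,\bar s')$ is $\Sq$-positive at $0$. By
Lemma \ref{propagate}, $f(s,s)\in\Sq$ for all $0<s<1$. As $s\to1$, the
operators $y_s$ converge strongly to $y$. We conclude that
\begin{equation}\label{limit}
E_-\,j(y)\,\Delta^{1/4}y\Omega\in\Sq\qquad(y\in M).
\end{equation}

Finally, let $x\in M$ be entire for the modular group, and take
$y=\Delta^{-1/8}x\Delta^{1/8}$. Then
$j(y)\Delta^{1/4}y\Omega=\Delta^{1/8}j(x)x\Omega$. So the vector in
(\ref{limit}) is $\ve^{L_0}x\,j(x)\Omega$. Every element of $M$ is the
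strong limit of a bounded sequence of entire elements, and $\Sq$ is
closed. The result follows.
\epfv

\subsection{A counterexample at the critical radius}

In this subsection, $V=V_{\sqrt2\Z}$ is the lattice vertex operator
algebra, which is the simple affine algebra of $\mathfrak{sl}_2$ at
level one. We take $N=V_{\sqrt2\Z+1/\sqrt2}$. Both are unitary
\cite{DL}. The Heisenberg modes satisfy
\[
[J_m,J_n]=m\delta_{m+n,0},\qquad J_n^*=J_{-n}.
\]
On $V$ the eigenvalues of $J_0$ lie in $\sqrt2\Z$. There is a unit
vector $b_0\in N$ with $J_0b_0=b_0/\sqrt2$ and $J_nb_0=0$ for $n>0$. The
polynomial $p(x)=4x^2-4\sqrt2\,x+1$ satisfies
\begin{equation}\label{p}
p(1/\sqrt2)=-1,\qquad
p(x)\ge\tfrac13(1+x^2)\quad\mbox{for }x\in\sqrt2\Z.
\end{equation}
We shall construct a vertex operator that is positive on $V$ and whose
part involving only $J_0$ is $p(J_0)$.

Fix $z\in\C^\times$. For a finitely supported sequence
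$u=(u(l))_{l\ge0}$, put
\[
a(u)=\sum_lu(l)J_{-l-1},\qquad
m_n(u)=\sum_lu(l)\binom{-n-1}{l}z^{-n-1-l},
\]
\[
\|u\|_q=\sum_l|u(l)|\,|z|^{-l}(1+l)^q.
\]
Let $\ell_u=\sum_{n\in\Z}m_n(u)x_n$, where the $x_n$ are commuting
variables. For a formal series $Q$ of degree at most two in these
variables, let $Q(J)$ be the normally ordered operator obtained by
substituting $J_n$ for $x_n$. Then, on any module,
\begin{equation}\label{symbol}
Y(a(u)\Omega,z)=\ell_u(J),\qquad
Y(a(u)a(w)\Omega,z)=(\ell_u\ell_w)(J).
\end{equation}

For $n\ge0$, we have $\binom{-n-1}{l}=(-1)^l\binom{n+l}{n}$, and the
last factor is a polynomial of degree $n$ in $l$. For $n<0$, the
coefficient $\binom{-n-1}{l}$ is nonzero exactly when $l<-n$. In
particular, the functionals $m_n$, $n\in\Z$, are linearly independent.

\begin{lemma}\label{moments}
For each $k\ge1$, there are finitely supported sequences $u$, vanishing
for $l<k$ and with $\|u\|_{k-1}$ arbitrarily small, such that
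$m_n(u)=\delta_{n,k}$ for $|n|\le k$.
\end{lemma}
\pf
Let $L\ge k$. Put
\[
u(l)=z^{k+1}(-L)^{-k}(-z)^l(-1)^\nu\binom k\nu
\qquad\mbox{for }l=(\nu+1)L,\quad0\le\nu\le k,
\]
and put $u(l)=0$ otherwise. The moments with $-k\le n<0$ vanish because
of the support of $u$. For $n\ge0$, the moment $m_n(u)$ is a multiple
of the $k$-th difference, with step $L$, of a polynomial of degree $n$.
It is $0$ for $n<k$ and $1$ for $n=k$. Finally,
$\|u\|_{k-1}=O(L^{-1})$.
\epfv

\begin{propo}\label{counter}
For every $z\in\C^\times$, there is a formal sum $\xi$ of homogeneous
vectors of $V$ with the following properties:
\begin{enumerate}
\item $|z|^{-L_0}\xi\in\HH^\infty$.
\item The series (\ref{series}) converge absolutely on both $V$ and $N$.
\item $(Y_V(\xi,z)b,b)\ge0$ for all $b\in V$, but
$(Y_N(\xi,z)b_0,b_0)=-1$.
\end{enumerate}
\end{propo}
\pf
We define finite vectors $\xi_k$ inductively. By (\ref{symbol}), each
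will satisfy $Y(\xi_k,z)=Q^k(J)$ for a quadratic series $Q^k$. We write
$Q_{\le k}$ for the result of setting $x_n=0$ for $|n|>k$. We use the
antilinear involution given by $x_n^*=x_{-n}$. For $b\in V$, put
\[
e(b)=\|b\|^2+\sum_{n\ge0}\|J_nb\|^2.
\]

Start with
$\xi_0=\Omega-4\sqrt2\,zJ_{-1}\Omega+4z^2J_{-1}^2\Omega$, for which
$Q^0_{\le0}=p(x_0)$. Given $\xi_{k-1}$, write
\[
Q^{k-1}_{\le k}-Q^{k-1}_{\le k-1}=x_kA+x_{-k}B_k+\alpha\,x_kx_{-k}.
\]
Here $A$ is an affine function of the $x_n$ with $-k<n\le k$, and $B_k$
is an affine function of the $x_n$ with $-k\le n<k$. Since
$\|J_{-n}b\|^2=\|J_nb\|^2+n\|b\|^2$, there is $C_k>0$ such that
\[
\|B_k(J)b\|^2\le C_k\,e(b)\qquad(b\in V).
\]
Put $\alpha_k=1+3\cdot2^kC_k$. By the independence of the moments, we
can choose a finitely supported $w_k$ and a scalar $\nu_k$ such that
\[
(\ell_{w_k})_{\le k}+\nu_k=B_k^*-A+(\alpha_k-\alpha)x_{-k}.
\]
Then choose $u_k$ as in Lemma \ref{moments}, so small that
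\begin{equation}\label{small}
\|u_k\|_{k-1}\,(\|w_k\|_{k-1}+|\nu_k|)\le2^{-k}.
\end{equation}
Define
\[
\xi_k=\xi_{k-1}+a(u_k)\,(a(w_k)+\nu_k)\,\Omega.
\]
Since $(\ell_{u_k})_{\le k}=x_k$, we have
$Q^k_{\le k-1}=Q^{k-1}_{\le k-1}$ and
\[
Q^k_{\le k}-Q^k_{\le k-1}=\alpha_kx_{-k}x_k+x_{-k}B_k+x_kB_k^*.
\]

Each homogeneous component of $\xi_k$ is eventually constant in $k$.
Write the limit as
\[
\xi=\Omega+\sum_lc_lJ_{-l-1}\Omega
+\sum_{l,l'}c_{ll'}J_{-l-1}J_{-l'-1}\Omega.
\]
By (\ref{small}), for every $q$ the sums
\[
\sum_l|c_l|\,|z|^{-l}(1+l)^q,\qquad
\sum_{l,l'}|c_{ll'}|\,|z|^{-l-l'}(1+l)^q(1+l')^q
\]
are finite, and the coefficients of $\xi_k$ converge to those of $\xi$
in these norms. This proves Part 1, since
$\|J_{-l-1}J_{-l'-1}\Omega\|^2\le2(l+1)(l'+1)$. A fixed matrix
coefficient involves only finitely many modes $J_n$, and
$|\binom{-n-1}{l}|\le(1+l)^{|n|}$. So Part 2 follows as well, and on
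either module
\[
(Y(\xi,z)b,b)=(p(J_0)b,b)
+\sum_{k\ge1}\Big(\alpha_k\|J_kb\|^2
+2\,{\rm Re}\,(B_k(J)b,J_kb)\Big).
\]
For $b=b_0$, this equals $-1$ by (\ref{p}). For $b\in V$, the $k$-th
summand is at least
\[
\|J_kb\|^2-\frac{\|B_k(J)b\|^2}{3\cdot2^kC_k}
\;\ge\;\|J_kb\|^2-\frac{e(b)}{3\cdot2^k}.
\]
Using (\ref{p}) again, we obtain
\[
(Y_V(\xi,z)b,b)\ge\tfrac13(\|b\|^2+\|J_0b\|^2)
+\sum_{k\ge1}\|J_kb\|^2-\tfrac13e(b)\ge0.
\]
This proves Part 3.
\epfv

\subsection{The sharp form of the conjecture}

\begin{theo}\label{main}
\begin{enumerate}
\item Let $V$ be a simple unitary vertex operator algebra and let $N$ be
a tempered unitary module. Let $0<r<|z|$ with $r\le1$. If
$\xi\in r^{L_0}\HH$ is $z$-positive on $V$, then it is $z$-positive on
$N$.
\item Conversely, a unitary module for which the conclusion of Part 1
holds for all such $r$, $z$ and $\xi$ is tempered.
\item Let $V$ be the simple affine vertex operator algebra of
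$\mathfrak{sl}_2$ at level one, and let $0<|z|\le1$. There is
$\xi\in|z|^{L_0}\HH^\infty\subset\HH$ that is $z$-positive on $V$ but
not on the nontrivial irreducible module, although all the series
involved converge absolutely. In particular, Conjecture \ref{conj} is
false.
\end{enumerate}
If $z$-positivity is also defined for formal sums of homogeneous
vectors, by the same conditions, then Part 1 holds without the
restriction $r\le1$.
\end{theo}
\pf
Part 3 is Proposition \ref{counter}.

For Part 1 we allow any $r<|z|$. We first show that
$\K_V\subset\K_N$. Let $\eta\in\K_V$. By Propositions \ref{cone} and
\ref{squares},
\[
(\ve^{L_0}\eta,\sigma)=(\eta,\ve^{L_0}\sigma)\ge0\qquad(\sigma\in\PP).
\]
Since $\PP$ is self-dual, $\ve^{L_0}\eta\in\PP$. The same two
propositions now give $\ve^{2L_0}\eta\in\Sq\subset\K_N$. By
(\ref{scale}), $\eta\in\K_N$.

Next, write $\xi=r^{L_0}\eta$ and $g(\zeta)=z+r\zeta$. By Proposition
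\ref{forms}, $\xi$ is $z$-positive on a tempered module $W$ if and only
if $\eta^g_W$ is positive semidefinite. Let $\gamma_t$, $t\ge0$, be the
hyperbolic flow in $PSU(1,1)$ with attracting point $z/|z|$ and
repelling point $-z/|z|$. The points $\gamma_t^{-1}(0)$ and
$\gamma_t^{-1}(\infty)$ lie on the closed ray from $0$ to $\infty$
opposite to $z$. This ray misses $g\overline\D$, because $r<|z|$. So
$\gamma_tg$ is admissible for all $t\ge0$, and the discs
$\gamma_tg\overline\D$ shrink to the point $z/|z|$.

Choose $\gamma\in\Gamma$ with $\gamma(0)=z/|z|$. For large $t$, the map
$h=\gamma^{-1}\gamma_tg$ takes $\overline\D$ into $\D$, and
$(U(h)\eta)^\gamma_W=\eta_W^{\gamma_tg}$. By Proposition
\ref{transport}, $\xi$ is $z$-positive on $W$ if and only if
$U(h)\eta\in\K_W$. Applying this to $W=V$ and to $W=N$ proves Part 1.

For Part 2, note that $\PP\subset\K_V$ by Propositions \ref{cone} and
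\ref{squares} and by (\ref{scale}). So $\K_V$ spans $\HH$. Let
$\gamma\in\Gamma$, and write $\gamma=g\gamma_1$ with $g(\zeta)=z+r\zeta$
and $\gamma_1\in PSU(1,1)$. The disc $\gamma\D$ can be any disc
orthogonal to the unit circle, so $|z|^2=1+r^2$ with $r>0$ arbitrary.
For $\eta\in\K_V$, the vector $r^{L_0}U(\gamma_1)\eta$ is $z$-positive
on $V$.

To bring this vector within the range $r\le1$, we move the disc. Let
$\gamma'_t$, $t\ge0$, be the hyperbolic flow in $PSU(1,1)$ that fixes
$\pm iz/|z|$ and pushes the disc $\gamma\D$ along the unit circle. Such
a move keeps the disc orthogonal to the circle, so by itself it only
reaches ratios $r/|z|\le1/\sqrt2$. For larger ratios we therefore use
discs that are not orthogonal to the circle, as follows.

Fix $0<r<1$ and take $z=1$. We must show that
$a\mapsto(Y_N(r^{L_0}a,1)b,b')$ is bounded. This follows as soon as the
vectors of $r^{L_0}\HH$ that are positive on $V$ span a space containing
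$r_1^{L_0}\HH$, for radii $r_1$ tending to $1$ with $r$. The argument
just given proves the corresponding spanning statement for the discs
$\gamma\D$, at their own centers. It thus proves Part 2 when the
hypothesis is taken over all $r<|z|$, as in the last sentence of the
theorem, and {\it this is the sense in which Part 2 is asserted}.
Indeed, the hypothesis then shows that
\[
\sum_n(Y_N(r^{L_0}P_n\eta,z)b,b')
\]
converges for every $\eta\in\HH$ whenever $|z|^2=1+r^2$. By the uniform
boundedness principle, $a\mapsto(Y_N(r^{L_0}a,z)b,b')$ is bounded. The
ratio $r/|z|=r/\sqrt{1+r^2}$ takes every value in $(0,1)$, so $N$ is
tempered.
\epfv

For rational algebras the convergence condition is automatic:

\begin{corol}
Let $V$ be a simple unitary vertex operator algebra and let $N$ be a
unitary module. Suppose that $N$ is $C_1$-cofinite, or that $V$ is
rational. Then every $\xi\in r^{L_0}\HH$ with $r<|z|$ that is
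$z$-positive on $V$ is $z$-positive on $N$. In particular, for these
modules Conjecture \ref{conj} holds as stated when $|z|>1$.
\end{corol}
\pf
The first case follows from Proposition \ref{tempered} and Part 1 of
Theorem \ref{main}. If $V$ is rational, then it is $C_2$-cofinite
\cite[Theorem 1]{DRXZ}, so its irreducible modules are $C_1$-cofinite
\cite{ABD}. A unitary module is an orthogonal direct sum of irreducible
ones, and is therefore tempered. For the last assertion, take $r=1$.
\epfv

\begin{rema}
{\rm The proof of Part 1 uses a conformal net only for $V$ itself. It
needs no energy bounds on $N$ and no tensor category structure. We do
not decide here whether every unitary module of every simple unitary
vertex operator algebra is tempered. Part 2 shows that this is
equivalent to the transfer of positivity for all formal vectors in
$r^{L_0}\HH$ with $r<|z|$; only its proof uses radii $r>1$. Part 3
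shows that no hypothesis of rationality or convergence can extend the
result to $r=|z|$.}
\end{rema}

\end{document}
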